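\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathbf A}
\newcommand{\MM}{\mathbf M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\innerp}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}


\begin{document}

\title[Lower bounds and exact values for phase retrieval]{Lower Bounds and Exact Values for the Minimal Measurement Number in Complex Phase Retrieval}
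\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mm(d)$ be the least number of vectors $\ba_j\in\C^d$ for which the magnitudes $\abs{\innerp{\ba_j,\vx}}$ determine every $\vx\in\C^d$ up to a unimodular constant, and let $\alpha$ be the number of ones in the binary expansion of $d-1$. We prove that $\mm(d)\ge 4d-2\alpha-1$ whenever $\alpha\ge2$, and that $\mm(d)\ge 4d-2\alpha$ if in addition $d$ is odd and $\alpha\equiv0,3 \pmod 4$. The proof uses the fact that the measurements have rank one, and the first bound is false for general Hermitian measurements. Together with a matching construction, this gives $\mm(d)=4d-5$ for every $d$ with $\alpha=2$. In particular, vectors are strictly less efficient than Hermitian matrices in infinitely many dimensions. We also characterize the affine measurements that remain injective under small perturbations. Exactly $\mm(d+1)-1$ of them are needed, although $3d$ suffice for injectivity alone, and the known count of $4d-1$ generic affine measurements is optimal. The value of $\mm(d)$ for general $d$ remains open.
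\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}

Vectors $\ba_1,\ldots,\ba_m\in\C^d$ are called \emph{phase retrievable} if the numbers $\abs{\innerp{\ba_j,\vx}}$, $1\le j\le m$, determine each $\vx\in\C^d$ up to a unimodular factor. Here $\innerp{\ba,\vx}=\ba^\top\vx$, so the pairing is linear in $\vx$. We write $\mm(d)$ for the least possible $m$. The corresponding number for real signals is $2d-1$ \cite{BCE06}. In the complex case the question is still open: \emph{what is $\mm(d)$?}

Balan, Casazza and Edidin \cite{BCE06} proved that $4d-2$ generic vectors are enough, and Bodmann and Hammen \cite{BH15} gave an explicit family of $4d-4$. It was conjectured in \cite{BCMN14} that $\mm(d)=4d-4$. Conca, Edidin, Hering and Vinzant \cite{CEHV15} showed that $4d-4$ generic vectors are phase retrievable, and that $\mm(d)=4d-4$ when $d-1$ is a power of two. Vinzant \cite{Vin15} then found $11$ phase retrievable vectors in $\C^4$, which refuted the conjecture. Recently Huang and Kim \cite{HK26} proved that $\mm(4)=11$, and Kim \cite{Kim26} found $19$ phase retrievable vectors in $\C^6$. To our knowledge, $d=4$ and $d=2^k+1$ are the only dimensions in which $\mm(d)$ has been determined in the literature.

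The general lower bound comes from topology. Let $\alpha(n)$ denote the number of ones in the binary expansion of $n$, and put $\alpha=\alpha(d-1)$. Heinosaari, Mazzarella and Wolf \cite{HMW13} observed that injective measurements embed $\CP^{d-1}$ in a Euclidean space, so that the nonembedding theorems of \cite{AH59,May65} apply. In the form given by Wang and Xu \cite{WX19}, for $d>4$ the result is
\begin{equation}\label{eq:old}
\mm(d)\ \ge\ 4d-2\alpha-2+\epsilon,\qquad
\epsilon=\begin{cases}1,& d\text{ odd},\ \alpha\equiv2\pmod4,\\ 2,& d\text{ odd},\ \alpha\equiv3\pmod4,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
This bound holds equally for \emph{Hermitian measurements} $\vx^*A_j\vx$ of arbitrary rank. For those, the bilinear maps of Milgram \cite{Mil67} show that $4d-3-\alpha$ measurements suffice, and $4d-4-\alpha$ when $d\ge4$ is even \cite{HMW13,WX19}. Thus \eqref{eq:old} is attained by Hermitian measurements when $d=2^k+2$. Any improvement that is valid in all dimensions has to use the rank of the measurements.

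\subsection{Phase retrieval from affine measurements}

Let $\A=(\ba_1,\ldots,\ba_m)^\top\in\C^{m\times d}$ and $\bb\in\C^m$. Following Gao, Sun, Wang and Xu \cite{GSWX18}, we call $(\A,\bb)$ \emph{affine phase retrievable} if
\[
\MM^2_{\A,\bb}(\vx)=\bigl(\abs{\innerp{\ba_1,\vx}+b_1}^2,\ldots,\abs{\innerp{\ba_m,\vx}+b_m}^2\bigr)
\]
is injective on $\C^d$. It is proved in \cite{GSWX18} that such pairs exist exactly when $m\ge3d$, that they do not form an open set, and that a generic pair is one of them when $m\ge4d-1$. Two questions are left by these results. How many affine measurements are needed if injectivity has to survive small errors in $(\A,\bb)$? Can the generic count $4d-1$ be lowered?

\subsection{Our contribution}

In Section 2 we prove the main result of the paper. If $\alpha\ge2$, then
\begin{equation}\label{eq:new}
\mm(d)\ \ge\ 4d-2\alpha-1,
\end{equation}
and one more vector is needed when $d$ is odd and $\alpha\equiv0,3\pmod4$. This improves \eqref{eq:old} in every case where $\alpha\geq 2$ and $\epsilon=0$, and in particular for every even $d>4$. The closest earlier result is that of \cite{HK26}, which is the case $d=4$ of \eqref{eq:new}.

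The mechanism is the following. A rank-one measurement vanishes to second order on a hyperplane. It therefore gives a section of the normal bundle of $\CP^{d-1}$ over that hyperplane. A second measurement forces the Euler class of the complementary bundle to vanish, and this gains a factor $2$ in the integrality theorems of Atiyah--Hirzebruch and Mayer \cite{AH59,May65}.

In Section 3 we show that \eqref{eq:new} is sharp when $\alpha=2$. For this we realize Milgram's count $4d-3-\alpha$ with vectors. As in \cite{BH15,Kim26}, signals are regarded as polynomials. The two sections together give
\[
\mm(d)=4d-5\qquad\text{for all } d=2^k+2^j+1,\quad k>j\ge0 .
\]
For $d=2^k+2$ this is one more than the number needed with Hermitian measurements. It also shows that the $19$ vectors of \cite{Kim26} are optimal.

In Section 4 we answer the two questions on affine measurements. A pair $(\A,\bb)$ is injective together with all nearby pairs if and only if its rows, supplemented by one coordinate vector, are phase retrievable in $\C^{d+1}$. Hence the least number of such measurements is $\mm(d+1)-1$. Combined with a theorem of Li \cite{Li26}, the same characterization shows that $4d-1$ is the exact generic threshold.

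We do not determine $\mm(d)$ for all $d$. Our two bounds differ by at most $\alpha-2$, and the first undecided case is $\mm(8)\in\{25,26\}$.

\section{Lower Bounds for Complex Signals}

In this section and the next, $n=d-1\ge1$ and $\alpha=\alpha(n)$. We write $\nu$ for the $2$-adic valuation. By Kummer's theorem,
\begin{equation}\label{eq:kummer}
\nu\binom{2k}{k}=\alpha(k).
\end{equation}

\subsection{The normal bundle along a flag}

Let $H$ be the hyperplane bundle on a complex projective space, regarded as a real $2$-plane bundle, and let $x$ be its Euler class.

\begin{lem}\label{lem:flag}
Suppose that $m$ vectors are phase retrievable in $\C^{n+1}$, and let $0\le c\le n-1$. Then there is an oriented real vector bundle $Q$ of rank $m-2n-1-c$ over $\CP^{n-c}$ with the following properties.
\begin{itemize}
\item[\rm(A)] $Q\oplus(n+1)H$ is stably trivial.
\item[\rm(B)] $Q$ has a nowhere vanishing section over a hyperplane.
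\item[\rm(C)] If the rank of $Q$ is at most $2(n-c-1)$, then its Euler class is zero.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ba_1,\ldots,\ba_m$ be the vectors. They span $\C^{n+1}$, so we may assume that the first $n+1$ are linearly independent. For a unit vector $\vx$, define the real linear map $D_\vx:\C^{n+1}\to\R^m$ by
\[
D_\vx(\vv)_j=\re\bigl(\overline{\innerp{\ba_j,\vx}}\innerp{\ba_j,\vv}\bigr)
=\tfrac14\bigl(\abs{\innerp{\ba_j,\vx+\vv}}^2-\abs{\innerp{\ba_j,\vx-\vv}}^2\bigr).
\]
Clearly $D_\vx(\ii\vx)=0$. If $D_\vx(\vv)=0$, then $\vx-\vv=\omega(\vx+\vv)$ for some unimodular $\omega$. Here $\omega\ne-1$, and $\vv=\frac{1-\omega}{1+\omega}\vx$ is a real multiple of $\ii\vx$. So $\ker D_\vx=\R\,\ii\vx$.

Since $D_{\omega\vx}(\omega\vv)=D_\vx(\vv)$ for $\abs\omega=1$, these maps define a bundle map over $\CP^n$ from
\[
(S^{2n+1}\times\C^{n+1})/S^1\cong(n+1)H
\]
to the trivial bundle $\R^m$. Its kernel is a trivial line bundle. The orthogonal complement $N$ of its image is therefore a bundle of rank $m-2n-1$, and $N\oplus(n+1)H$ is trivial.

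Put
\[
X_c=\{[\vx]\in\CP^n:\ \innerp{\ba_1,\vx}=\cdots=\innerp{\ba_c,\vx}=0\}\cong\CP^{n-c}.
\]
For $[\vx]\in X_c$ the first $c$ coordinates of $D_\vx$ vanish identically. Hence the coordinate vectors $\be_1,\ldots,\be_c$ of $\R^m$ are sections of $N$ over $X_c$. Let $Q$ be their orthogonal complement in $N|_{X_c}$. It is orientable because $X_c$ is simply connected, and it satisfies (A).

Over the hyperplane $X_{c+1}\subset X_c$ the vector $\be_{c+1}$ lies in $Q$, which proves (B). Thus the Euler class of $Q$ restricts to zero on $X_{c+1}$. The restriction $H^k(X_c;\Z)\to H^k(X_{c+1};\Z)$ is injective for $k\le2(n-c-1)$, and (C) follows.
\end{proof}

\subsection{The lower bounds}

We use the following case of the integrality theorem of Atiyah--Hirzebruch and Mayer \cite{AH59,May65}.

\begin{prop}\label{prop:index}
Let $X$ be a closed oriented manifold of even dimension. Let $Q$ be an oriented real bundle of rank $2s\ge2$ on $X$, with zero Euler class and total Pontryagin class $\prod_{i=1}^s(1+y_i^2)$. Suppose that $z\in H^2(X;\Z)$ reduces to $w_2(X)+w_2(Q)$ modulo $2$. Then
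\[
I=2^{s-1}\int_X e^{z/2}\,\hat A(X)\prod_{i=1}^s\cosh\frac{y_i}2
\]
is an integer. If $z=0$, $\dim X\equiv0\pmod4$ and $\dim X+2s\equiv4\pmod8$, then $I$ is even.
\end{prop}

The number $I$ is the index of the Dirac operator coupled to a half-spinor bundle of $Q$. That bundle has Chern character
\[
\tfrac12\prod 2\cosh(y_i/2)+\tfrac12\prod2\sinh(y_i/2),
\]
and the second product is a multiple of the Euler class. Under the additional hypotheses the operator is quaternionic, so its index is even.

\begin{theorem}\label{th:lower}
Let $\alpha=\alpha(d-1)\ge2$.
\begin{itemize}
\item[\rm(i)] We have $\mm(d)\ge4d-2\alpha-1$.
\item[\rm(ii)] If $d$ is odd and $\alpha\equiv0$ or $3\pmod4$, then $\mm(d)\ge4d-2\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
Adding a vector preserves phase retrievability, so in each part it is enough to exclude a single value of $m$.

Let $Q$ be the bundle of Lemma \ref{lem:flag} on $X=\CP^{n-c}$, and suppose that it has rank $2s$ and zero Euler class. By (A),
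\[
\prod\cosh(y_i/2)=\cosh(x/2)^{-(n+1)},\qquad w_2(X)+w_2(Q)=cx \pmod 2.
\]
Also $\hat A(X)=\bigl(\frac{x/2}{\sinh(x/2)}\bigr)^{n-c+1}$. For $z=kx$ with $k\equiv c\pmod2$, the integer in Proposition \ref{prop:index} is therefore
\begin{equation}\label{eq:res}
I=2^{s-1}\Res_{x=0}\frac{e^{kx/2}\,dx}{\bigl(2\sinh(x/2)\bigr)^{n-c+1}\cosh(x/2)^{n+1}} .
\end{equation}

(i) Suppose that $m=4d-2\alpha-2=4n-2\alpha+2$ vectors are phase retrievable, and take $c=1$. Then $Q$ has rank $2s$ with $s=n-\alpha$. Since $\alpha\ge2$, we have $1\le s\le n-2$. So the Euler class of $Q$ vanishes by (C).

Choose $k=1-2n$ and substitute $t=e^x-1$. Then $2\sinh(x/2)=te^{-x/2}$, $\cosh(x/2)=(1+t/2)e^{-x/2}$ and $dt=e^x\,dx$. Formula \eqref{eq:res} becomes
\begin{align*}
I&=2^{s-1}\Res_{t=0}\frac{dt}{t^{n}(1+t/2)^{n+1}}\\
&=\pm2^{s-n}\binom{2n-1}{n-1}=\pm2^{-\alpha-1}\binom{2n}{n}.
\end{align*}
By \eqref{eq:kummer} this is not an integer, a contradiction.

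(ii) Now $n$ is even. Suppose that $m=4n-2\alpha+3$ vectors are phase retrievable. We take $k=0$ in \eqref{eq:res} and substitute $t=\sinh x$. We will use the number
\[
\beta=\Res_{t=0}\frac{dt}{t^{n+1}\sqrt{1+t^2}}=\binom{-1/2}{n/2}=\pm2^{-n}\binom{n}{n/2},
\]
which satisfies $\nu(\beta)=\alpha-n$ by \eqref{eq:kummer}.

\smallskip
\noindent\emph{Case 1}: $\alpha\equiv0\pmod4$.

Take $c=2$. Then $s=n-\alpha$ satisfies $1\le s\le n-3$, so (C) applies. Since $\cosh(x/2)^{-2}=2(\cosh x-1)/\sinh^2x$, we obtain
\[
I=2^{s}\Res_{t=0}\Bigl(1-\frac1{\sqrt{1+t^2}}\Bigr)\frac{dt}{t^{n+1}}=-2^{s}\beta .
\]
Hence $I$ is odd. But $\dim X=2n-4$ is divisible by $4$, and
\[
\dim X+2s=4n-4-2\alpha\equiv4\pmod8.
\]
This contradicts Proposition \ref{prop:index}.

\smallskip
\noindent\emph{Case 2}: $\alpha\equiv3\pmod4$.

This case is already contained in \eqref{eq:old}, and the same computation recovers it. Take $c=0$. Then $s=n-\alpha+1\le n-1$, so (C) applies, and $I=2^{s-1}\beta$ is odd. On the other hand $\dim X=2n$ is divisible by $4$, and
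\[
\dim X+2s=4n-2\alpha+2\equiv4\pmod8.
\]
This is again a contradiction.
\end{proof}

\begin{remark}\label{rem:two}
For Hermitian measurements one can define $D_\vx(\vv)_j=\re(\vx^*A_j\vv)$, and Lemma \ref{lem:flag} then needs only $c+1$ of the $A_j$ to have rank one, with linearly independent ranges. So the bound in (i) holds for every injective family of Hermitian measurements whose real span contains two non-proportional matrices of rank one.
\end{remark}

\section{Minimal Measurement Number}

To see where Theorem \ref{th:lower} is sharp, we need phase retrievable families of fewer than $4d-4$ vectors. We first give a self-contained construction of a Hermitian system of Milgram's size \cite{Mil67}, and then approximate it by rank-one measurements.

We call a family of Hermitian forms \emph{injective} if it determines each signal up to a unimodular factor. This means that the corresponding linear map on Hermitian matrices vanishes at no nonzero matrix $\vx\vx^*-\vy\vy^*$. The matrices of this form are those with at most one positive and at most one negative eigenvalue, and they make up a closed cone. By compactness, \emph{every sufficiently small perturbation of an injective family is injective.} Injectivity is also preserved by invertible real linear combinations of the forms.

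\subsection{A Hermitian system}

Identify $\C^d$ with the space of polynomials $p(t)=\sum_{i=0}^np_it^i$. For a Laurent polynomial $f$, the operations $\bar f$, $\re f$ and $\im f$ are applied to the coefficients, and $[t^k]f$ is the coefficient of $t^k$.

Let $2^a\le n<2^{a+1}$ and $n_j=\lfloor n/2^j\rfloor$. For $0\le j\le a$ write
\begin{gather*}
p(t)=\sum_{0\le c<2^j}t^c\,p_{j,c}(t^{2^j}),\\
R_j(p)(s)=\im\sum_{0\le c<2^j}\bar p_{j,c}(s)\,p_{j,c}(-s).
\end{gather*}
Each $p_{j,c}$ has degree at most $n_j$, and $R_j(p)$ is an odd polynomial of degree less than $2n_j$. We index its coefficients by the set
\[
K=\{2^j(2i+1):\ 0\le j\le a,\ 0\le i<n_j\}\subset\{1,\ldots,2n\},
\]
which has $\sum_jn_j=2n-\alpha$ elements. Define the Hermitian forms
\begin{align*}
F_k(p)&=[t^k]\,\bar pp &&(0\le k\le2n),\\
W_k(p)&=[s^{2i+1}]R_j(p) &&(k=2^j(2i+1)\in K).
\end{align*}

\begin{lem}\label{lem:descent}
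The $4n+1-\alpha$ forms $F_k$ and $W_k$ are injective.
\end{lem}

\begin{proof}
Suppose that all the forms agree at $p$ and $q$. Put $u=p+q$ and $v=(p-q)/\ii$. If $u=0$ there is nothing to prove, so assume $u\ne0$. We have $0=\bar pp-\bar qq=-\im(\bar uv)$. Hence $\rho=v/u=\bar uv/(\bar uu)$ is a real rational function, of degree at most $n$.

Suppose that $\rho(t)=r(t^{2^j})$ for some $j\le a$ and some real rational function $r$. This is true for $j=0$. The monomials $t^c$, $0\le c<2^j$, form a basis of $\C(t)$ over $\C(t^{2^j})$, so $v_{j,c}=r\,u_{j,c}$ for all $c$. Expanding $p=(u+\ii v)/2$ and $q=(u-\ii v)/2$ gives
\[
0=R_j(p)-R_j(q)=\frac{r(-s)-r(s)}2\,\re\sum_c\bar u_{j,c}(s)\,u_{j,c}(-s).
\]
Let $e$ be the least order of vanishing of the $u_{j,c}$ at $0$. The coefficient of $s^{2e}$ in the last sum is $(-1)^e\sum_c\abs{[s^e]u_{j,c}}^2$, which is real and nonzero. Therefore $r$ is even, and $\rho$ is a rational function of $t^{2^{j+1}}$.

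By induction $\rho$ is a rational function of $t^{2^{a+1}}$. As $2^{a+1}>n$, it is a real constant. The relation $p-q=\ii\rho(p+q)$ now shows that $q$ is a unimodular multiple of $p$.
\end{proof}

\subsection{From Hermitian forms to vectors}

\begin{theorem}\label{th:upper}
For every $d\ge2$ there are $4d-3-\alpha$ phase retrievable vectors in $\C^d$.
\end{theorem}

\begin{proof}
We first approximate the forms $W_k$ by consecutive coefficients of a single expression $\im(\bar p\,Tp)$, where $T$ is linear.

Write $n=2^{b_1}+\cdots+2^{b_\alpha}$ with $b_1<\cdots<b_\alpha$, and put
\[
h_l=2\,(2^{b_l}+\cdots+2^{b_\alpha}),\qquad1\le l\le\alpha .
\]
With $j=b_l+1$ we have $h_l=2^j(2n_j+1)$, so $h_l\notin K$. By counting, $h_1>\cdots>h_\alpha$ are all the elements of $\{1,\ldots,2n\}\setminus K$. Note that $h_l-h_{l+1}\ge2^l$. Also $h_\alpha>\alpha$, so that $1,\ldots,\alpha\in K$.

For $0\le j\le a$ define
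\[
T_jp=\sum_{0\le c<2^j}t^{-c}\,p_{j,c}(-t^{2^j}),\qquad B_j(p)=\im(\bar p\,T_jp).
\]
The terms of $B_j(p)$ whose exponents are divisible by $2^j$ add up to $R_j(p)(t^{2^j})$. It follows that
\begin{equation}\label{eq:B}
[t^k]B_j=0\ \text{ if }\nu(k)>j,\qquad [t^k]B_j=W_k\ \text{ if }k\in K,\ \nu(k)=j .
\end{equation}
Moreover,
\begin{equation}\label{eq:holes}
[t^{h_l}]B_i=0\qquad\text{for all } i \text{ and } l.
\end{equation}
To see this, let $j=\nu(h_l)$. For $i<j$ use \eqref{eq:B}. For $i\ge j$ the degree of $B_i$ is at most
\[
n+2^in_i\le n+2^jn_j<2^j(2n_j+1)=h_l.
\]

We use the empty positions $h_l$ to store $W_1,\ldots,W_\alpha$. Let $l\le\alpha$ and $j=\nu(l)$. The form $W_l$ is a real combination of forms $\im(\bar p_ip_{i'})$ with $i=c+2^j\gamma$ and $i'=c+2^j\gamma'$, where $c<2^j$, $\gamma<\gamma'$ and $\gamma+\gamma'=l/2^j$. In each of them $i\le2^j-1+(l-2^j)/2<l$. So there are linear functionals $\lambda_{l,i}$ with
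\[
W_l(p)=\im\sum_{0\le i<l}\bar p_i\,\lambda_{l,i}(p).
\]
Put $S_lp=\sum_{0\le i<l}t^{h_l-i}\lambda_{l,i}(p)$. Every exponent in $\bar p\,S_lp$ exceeds $h_l-l$, and hence
\begin{equation}\label{eq:S}
[t^{h_l}]\im(\bar p\,S_lp)=W_l(p),\qquad [t^{h_{l'}}]\im(\bar p\,S_lp)=0\quad(l'>l).
\end{equation}

Now let
\[
T=\sum_{j=0}^a\varepsilon^jT_j+\sum_{l=1}^\alpha\varepsilon^{a+l}S_l,\qquad
V_k(p)=[t^k]\im(\bar p\,Tp)\quad(\alpha<k\le2n).
\]
By \eqref{eq:B}, \eqref{eq:holes} and \eqref{eq:S}, as $\varepsilon\to0$,
\[
V_k=\varepsilon^{\nu(k)}\bigl(W_k+O(\varepsilon)\bigr)\ \ (k\in K,\ k>\alpha),\qquad
V_{h_l}=\varepsilon^{a+l}\bigl(W_l+O(\varepsilon)\bigr).
\]
Each $W_k$, $k\in K$, occurs exactly once on the right. By Lemma \ref{lem:descent}, we can fix $\varepsilon>0$ so that the forms $F_0,\ldots,F_{2n},V_{\alpha+1},\ldots,V_{2n}$ are injective.

Next put $Lp=p+\ii\eta\,t^{2n-\alpha}\,Tp$ with $\eta>0$. All exponents in $Tp$ are at least $-n$, so $Lp$ is a polynomial. For real $t$,
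\[
\abs{Lp(t)}^2=\bar pp-2\eta\,t^{2n-\alpha}\im(\bar p\,Tp)+\eta^2t^{4n-2\alpha}\,\overline{Tp}\,Tp .
\]
For $0\le k\le2n$, the coefficient of $t^k$ is $F_k+O(\eta)$. For $\alpha<k\le2n$, the coefficient of $t^{2n-\alpha+k}$ is $-2\eta(V_k+O(\eta))$. So we can fix $\eta$ such that the first $m=4n+1-\alpha$ Taylor coefficients of $\abs{Lp(t)}^2$ at $0$ are injective.

Finally, take distinct real numbers $t_1,\ldots,t_m$. The divided differences of $\abs{Lp(t)}^2$ at $t_1,\ldots,t_i$, for $1\le i\le m$, converge to those Taylor coefficients as the points tend to $0$. They are invertible real combinations of the forms $\abs{Lp(t_i)}^2$. Hence, for points close enough to $0$, the $m$ linear functionals $p\mapsto Lp(t_i)$ are phase retrievable.
\end{proof}

\subsection{Exact values}

\begin{theorem}\label{th:exact}
If $\alpha(d-1)=2$, then $\mm(d)=4d-5$. If $\alpha(d-1)=3$ and $d$ is odd, then $\mm(d)=4d-6$.
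\end{theorem}

\begin{proof}
In both cases the bounds of Theorems \ref{th:lower} and \ref{th:upper} coincide.
\end{proof}

For $d=2^k+2$ with $k\ge2$, the least number of Hermitian measurements is $4d-6$ \cite{WX19}. Theorem \ref{th:exact} shows that vectors cannot attain this number. By Remark \ref{rem:two}, the span of an optimal Hermitian family in these dimensions contains at most one matrix of rank one, up to scaling.

Together with the known case $\alpha=1$ \cite{BCMN14,CEHV15}, our bounds give the following values.

\[
\begin{array}{c|cccccccc}
d&2&3&4&5&6&7&8&9\\ \hline
\mm(d)&4&8&11&16&19&23&25\text{--}26&32
\end{array}
\]
\[
\begin{array}{c|cccccccc}
d&10&11&12&13&14&15&16&17\\ \hline
\mm(d)&35&39&41\text{--}42&47&49\text{--}50&54&55\text{--}57&64
\end{array}
\]

\section{Stability and Robustness of Affine Phase Retrieval}

We call $(\A,\bb)\in\C^{m\times(d+1)}$ \emph{robust} if all pairs in some neighborhood of it are affine phase retrievable. As in \cite{GSWX18}, put
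\[
\tilde\vx=\begin{pmatrix}\vx\\1\end{pmatrix},\qquad\tilde\ba_j=\begin{pmatrix}\ba_j\\b_j\end{pmatrix}.
\]

\begin{theorem}\label{th:robust}
For $(\A,\bb)\in\C^{m\times(d+1)}$ the following are equivalent.
\begin{itemize}
\item[\rm(A)] $(\A,\bb)$ is robust.
\item[\rm(B)] The $m+1$ vectors $\tilde\ba_1,\ldots,\tilde\ba_m,\be_{d+1}$ are phase retrievable in $\C^{d+1}$.
\item[\rm(C)] There is $c>0$ such that for all $\vx,\vy\in\C^d$,
\[
\bigl\|\MM^2_{\A,\bb}(\vx)-\MM^2_{\A,\bb}(\vy)\bigr\|\ \ge\ c\,\|\tilde\vx\tilde\vx^*-\tilde\vy\tilde\vy^*\|_F .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(A) $\Rightarrow$ (B). Suppose that (B) fails. Then two vectors $(\vx,\xi)$ and $(\vy,\zeta)$ in $\C^{d+1}$ have the same $m+1$ magnitudes, although neither is a unimodular multiple of the other. In particular $\abs\xi=\abs\zeta$.

If $\xi\ne0$, then $\vx/\xi\ne\vy/\zeta$, and these two signals have the same affine magnitudes. So $(\A,\bb)$ is not injective.

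Let $\xi=0$, so that $\abs{\A\vx}=\abs{\A\vy}$ entrywise. If $\vx$ and $\vy$ are linearly dependent, then their norms differ and $\A\vx=\A\vy=0$. Thus $\A$ has a kernel, and again $(\A,\bb)$ is not injective. If they are independent, choose $\mathbf w$ with $\mathbf w^\top\vx=\mathbf w^\top\vy=1$, and put $\A_\delta=\A-\delta\,\bb\mathbf w^\top$ for $\delta>0$. Then
\[
\A_\delta(\vx/\delta)+\bb=\A\vx/\delta,\qquad\A_\delta(\vy/\delta)+\bb=\A\vy/\delta .
\]
So $(\A_\delta,\bb)$ fails to be injective for every $\delta>0$, and $(\A,\bb)$ is not robust.

(B) $\Rightarrow$ (C). By the compactness argument at the start of Section 3, the linear map defined by the $m+1$ intensities is bounded below on the cone of differences of two positive semidefinite matrices of rank at most one. At $\tilde\vx\tilde\vx^*-\tilde\vy\tilde\vy^*$ its last coordinate is zero, and the other coordinates form $\MM^2_{\A,\bb}(\vx)-\MM^2_{\A,\bb}(\vy)$.

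(C) $\Rightarrow$ (A). The difference $\MM^2_{\A,\bb}(\vx)-\MM^2_{\A,\bb}(\vy)$ is a linear function of $\tilde\vx\tilde\vx^*-\tilde\vy\tilde\vy^*$, with coefficients that depend continuously on $(\A,\bb)$. So (C) holds with $c/2$ for all nearby pairs. The last column of $\tilde\vx\tilde\vx^*-\tilde\vy\tilde\vy^*$ has norm $\|\vx-\vy\|$, and hence all these pairs are injective.
\end{proof}

In particular, for a robust pair the lower Lipschitz bound for $\MM^2_{\A,\bb}$, proved on compact sets in \cite{GSWX18}, holds on all of $\C^d$.

\begin{cor}
A robust pair in $\C^{m\times(d+1)}$ exists if and only if $m\ge\mm(d+1)-1$. This threshold equals $4d-1$ if $\alpha(d)=1$, and $4d-2$ if $\alpha(d)=2$. For $\alpha(d)\ge2$ it lies between $4d+2-2\alpha(d)$ and $4d-\alpha(d)$. If $3d\le m<\mm(d+1)-1$, then the affine phase retrievable pairs form a nonempty, nowhere dense set of measure zero.
\end{cor}

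\begin{proof}
After reordering and an invertible change of variables, any phase retrievable family in $\C^{d+1}$ has $\be_{d+1}$ as its last vector. So the first claim follows from Theorem \ref{th:robust}. The numerical values come from \cite{BCMN14,CEHV15} and Theorems \ref{th:lower} and \ref{th:upper}.

In the stated range, the set of affine phase retrievable pairs is nonempty by \cite{GSWX18}, and it has empty interior. It is semialgebraic by the Tarski--Seidenberg theorem. It is therefore nowhere dense and null.
\end{proof}

We finish with generic measurements. As in \cite{GSWX18}, a property is generic if it holds on a dense open set whose complement is null.

\begin{cor}
A generic $(\A,\bb)\in\C^{m\times(d+1)}$ is affine phase retrievable if and only if $m\ge4d-1$.
\end{cor}

\begin{proof}
Sufficiency is proved in \cite{GSWX18}. For necessity we use the theorem of Li \cite{Li26}: for $M\ge2$ there is a nonempty open set of families of $4M-5$ vectors in $\C^M$, none of which is phase retrievable.

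Take $M=d+1$. After a change of variables, this open set contains a family whose last vector is $\be_{d+1}$. So condition (B) fails on a nonempty open subset of $\C^{(4d-2)\times(d+1)}$. Deleting rows gives the same conclusion for every $m\le4d-2$. By Theorem \ref{th:robust}, the robust pairs are not dense for such $m$. Any open set of affine phase retrievable pairs consists of robust pairs, so no such set is dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH59}
M.F. Atiyah, F. Hirzebruch, Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es diff\'erentiables, Bull. Soc. Math. France 87 (1959) 383--396.

\bibitem{BCE06}
R. Balan, P. Casazza, D. Edidin, On signal reconstruction without phase, Appl. Comput. Harmon. Anal. 20 (2006) 345--356.

\bibitem{BCMN14}
A.S. Bandeira, J. Cahill, D.G. Mixon, A.A. Nelson, Saving phase: Injectivity and stability for phase retrieval, Appl. Comput. Harmon. Anal. 37 (2014) 106--125.

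\bibitem{BH15}
B.G. Bodmann, N. Hammen, Stable phase retrieval with low-redundancy frames, Adv. Comput. Math. 41 (2015) 317--331.

\bibitem{CEHV15}
A. Conca, D. Edidin, M. Hering, C. Vinzant, An algebraic characterization of injectivity in phase retrieval, Appl. Comput. Harmon. Anal. 38 (2015) 346--356.

\bibitem{GSWX18}
B. Gao, Q. Sun, Y. Wang, Z. Xu, Phase retrieval from the magnitudes of affine linear measurements, Adv. in Appl. Math. 93 (2018) 121--141; arXiv:1608.06117.

\bibitem{HMW13}
T. Heinosaari, L. Mazzarella, M.M. Wolf, Quantum tomography under prior information, Comm. Math. Phys. 318 (2013) 355--374.

\bibitem{HK26}
M. Huang, J. Kim, Phase retrieval in $\C^4$ requires exactly eleven measurements, arXiv:2607.27719, 2026.

\bibitem{Kim26}
M. Kim, Nineteen vectors and a certificate of their phase-retrieval injectivity in $\C^6$, arXiv:2608.06822, 2026.

\bibitem{Li26}
Z. Li, Resolution of Vinzant's conjecture on phase retrieval injectivity, arXiv:2606.17922, 2026.

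\bibitem{May65}
K.H. Mayer, Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen, Topology 4 (1965) 295--313.

\bibitem{Mil67}
R.J. Milgram, Immersing projective spaces, Ann. of Math. 85 (1967) 473--482.

\bibitem{Vin15}
C. Vinzant, A small frame and a certificate of its injectivity, in: 2015 International Conference on Sampling Theory and Applications, IEEE, 2015, 197--200.

\bibitem{WX19}
Y. Wang, Z. Xu, Generalized phase retrieval: measurement number, matrix recovery and beyond, Appl. Comput. Harmon. Anal. 47 (2019) 423--446.

\end{thebibliography}

\end{document}
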